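\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\dd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\simto}{\xrightarrow{\,\sim\,}}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\par\bigskip\noindent}
\begin{document}
\title[Powers of a function and localization]
{$D$-modules generated by powers of a function\\ and localization in the exponent}
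\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of M.~Saito's theorem identifying $\D_Xf^{-\al}/\D_Xf^{-\al+1}$ with a graded piece of the cokernel of the logarithm of the monodromy on the nearby cycles. It consists in localizing $\C[s]$ at one point and evaluating there. His two criteria for the non-vanishing of this quotient follow. As a supplement we give a trinomial, which can be treated by hand, for which the quotient vanishes at a root of the Bernstein-Sato polynomial.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $X$ be a connected complex manifold, and $f$ a nonconstant holomorphic function on it with zero set $Z$. Whenever the Bernstein-Sato polynomial $b_f(s)$ is mentioned, $X$ is taken small enough for it to exist. We write a positive rational number $\al$ as
$$\al=\be+j\qquad\bigl(\be\in(0,1],\ j\in\N\bigr).$$
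The inclusion $\D_Xf^{-\al+1}\subset\D_Xf^{-\al}$ of submodules of $\OO_X(*Z)f^{-\be}$ can be strict only if $b_f(-\al)=0$. N.~Budur and U.~Walther asked about the converse, and M.~Saito \cite{Sa1} studied their question by computing the quotient.
\sk
To state his result, let $M_f\subset\OO_X(*Z)[s]f^s$ be the direct image of the $\D_X$-module $\OO_X$ under the graph embedding of $f$, with its Kashiwara-Malgrange filtration $V$. The nearby cycle module $M_f^{\be}:=\Gr_V^{\be}M_f$ carries the nilpotent operator $N:=s+\be$, and an increasing filtration $G$ induced by the modules $\D_X[s]f^{s-j}$, see (1.3). Quotients of $M_f^{\be}$ are given the quotient filtration. The purpose of this note is to give a simple proof of the following.
\msn
{\bf Theorem~1} (Saito \cite[Theorem~1]{Sa1}). {\it The substitution $s=-\be$ in sections of $V^{\be}M_f$ induces an isomorphism
$$M_f^{\be}/NM_f^{\be}\simto\OO_X(*Z)f^{-\be}\big/\D_Xf^{-\be+1},\leqno(1)$$
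which carries $G_j$ onto $\D_Xf^{-\be-j}/\D_Xf^{-\be+1}$ for every $j\ges-1$. In particular, we have canonical isomorphisms of regular holonomic $\D_X$-modules}
$$\Gr^G_j\bigl(M_f^{\be}/NM_f^{\be}\bigr)\simto\D_Xf^{-\al}/\D_Xf^{-\al+1}\qquad(\al=\be+j,\ j\in\N).\leqno(2)$$
\ms
The statement in {\it loc.~cit.} is (2). We also reprove the other two main theorems of that paper. Put $\Mt_f^{\be}:=M_f^{\be}$ for $\be<1$, and $\Mt_f^1:=M_f^1/\Ker N$.
\msn
{\bf Theorem~2} (\cite[Theorem~2]{Sa1}). {\it Suppose that $b_f(-\al)=0$ and that $N$ is strict for the filtration $G$ on $\Mt_f^{\be}$. Then $\D_Xf^{-\al}\ne\D_Xf^{-\al+1}$. Strictness holds in particular when $Z$ has just an isolated singular point and the Milnor monodromy there is semisimple.}
\msn
{\bf Theorem~3} (\cite[Theorem~3]{Sa1}). {\it Suppose that $-\al$ is a root of $b_f(s)$ whose multiplicity equals $\mt_{\be}:=\min\{k\in\N\mid N^k\Mt_f^{\be}=0\}$. Then $\D_Xf^{-\al}\ne\D_Xf^{-\al+1}$.}
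\ms
Saito proves (2) on $X\times\C$. He determines the direct image of each $\D_Xf^{-\al}$, finds generators for it in $V^0$, computes its $\Gr_V^0$, and compares the results for different $\al$ by a twist. The Verdier-type extension theorem for regular holonomic $\D$-modules is applied twice. For Theorems~2 and 3 he also needs the inclusion $\Ker N\subset G_0M_f^1$, which he obtains from perverse sheaves.
\sk
We invert instead the polynomials in $s$ which do not vanish at $-\be$. Then $V^{\be}M_f$ becomes all of $\OO_X(*Z)[s]f^s$, and $V^{>\be}M_f$ becomes $\D_X[s]f^{s+1}$. The filtration $V$ has thus disappeared from the problem, and Theorem~1 is read off by putting $s=-\be$. The isomorphism rests only on the defining properties of $V$ on the single module $M_f$ and on the negativity of the roots of $b_f(s)$ \cite{Ka1}. The inclusion $\Ker N\subset G_0M_f^1$ reduces to a division by $s+1$.
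\sk
Both tools are known. Localization in $s$ underlies the construction of nearby cycles by Beilinson and Bernstein \cite{BB}, developed for all eigenvalues by Wu \cite{Wu}. Proposition~(2.1) below is an explicit form of the comparison between that construction and $\Gr_V$. Evaluation of the $V$-filtration at $s=-\be$ was used by Musta\c{t}\u{a} and Popa \cite{MP}. Davis, L\H{o}rincz and Yang showed that it maps $V^{\be}$ onto $\OO_X(*Z)f^{-\be}$ and $V^{>\be}$ onto the intermediate extension, and related it to the Hodge and weight filtrations, see \cite[Proposition~5.10]{DLY}, \cite[Corollary~1.2]{DY}, \cite{LY}. Their results give the isomorphism (1), apart from the assertion on $G$, once $\D_Xf^{-\be+1}$ is identified with the intermediate extension. For isolated singularities there is also a second route to the length of $\D_Xf^{-\al}$, through a formula of T.~Bitoun, see \cite[Section~4]{Sa2}. Our observation is that, if one localizes before evaluating, then (1) and its compatibility with $G$ come in one step, and no extension theory or Hodge theory is needed.
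\sk
The question of Budur and Walther has a negative answer in general \cite[Example~4.2]{Sa1}. As a supplement, we show by an elementary calculation that this is already so for
$$f=x_1^2x_2^3x_3^2+x_1^3x_2^3+x_3^7,\qquad\al=11/21.$$
The singularities of this polynomial are not isolated, so it does not replace Saito's example in his application to Brieskorn lattices.
\sk
Section~1 collects the definitions. Section~2 computes the localization of the $V$-filtration, and Section~3 deduces the three theorems. Section~4, on which nothing else depends, treats the trinomial.

\head{\S1. Preliminaries}
This section fixes the notation and lists the standard facts that we use.
\msn
{\bf 1.1.~The module $M_f$.} On the $\D_X[s]$-module $\B:=\OO_X(*Z)[s]f^s$ define
$$t\bigl(g(s)f^s\bigr):=g(s+1)f^{s+1},\qquad\dd_t:=-st^{-1}.$$
Following Malgrange (see \cite{Ma1}, \cite[Proposition~2.5]{MP}), the direct image $M_f$ is identified with the submodule $\bigoplus_{i\ges0}\OO_X\dd_t^if^s$ of $\B$. It is stable under $\D_X$, $t$, $\dd_t$ and $s=-\dd_tt$, and
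$$\dd_t^if^s=(-1)^is(s-1)\cdots(s-i+1)f^{s-i}.\leqno(1.1.1)$$
\msn
{\bf 1.2.~The filtration $V$.} We write $V^{\ga}$ for $V^{\ga}M_f$ ($\ga\in\Q$), see \cite{Ka2}, \cite{Ma2}, or \cite{CDM} for an exposition. This is a decreasing exhaustive filtration by $\D_X[s]$-submodules. By definition, on each stalk it is discrete and left continuous, and satisfies:
\msn
(a) $tV^{\ga}\subset V^{\ga+1}$, with equality for $\ga\gg0$, and $\dd_tV^{\ga}\subset V^{\ga-1}$;
\par\noindent
(b) $s+\ga$ is nilpotent on $\Gr_V^{\ga}=V^{\ga}/V^{>\ga}$;
\par\noindent
(c) $V^{\ga}$ is finitely generated over the ring generated by $\D_X$, $s$ and $t$.
\msn
(In (c) one usually allows all of $\OO_{X\times\C}$. This makes no difference, because each germ of $M_f$ is killed by a power of $t-f$.) Kashiwara's theorem \cite{Ka1} that the roots of $b_f(s)$ are negative is used in its usual form (see \cite[Example~5.19]{CDM}):
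$$f^s\in V^{>0}.\leqno(1.2.1)$$
\msn
{\bf 1.3.~The filtration $G$.} Put
$$G_j:=\D_X[s]f^{s-j}\subset\B\qquad(j\in\Z).$$
These submodules increase with $j$ and exhaust $\B$, and $tG_j=G_{j-1}$. As in \cite{Sa1}, $G_jM_f^{\be}$ is the image of $G_j\cap V^{\be}$ in $M_f^{\be}$. We shall compare $M_f^{\be}$ with
$$Q:=\B/G_{-1},\qquad\text{filtered by}\quad G_jQ:=G_j/G_{-1}\quad(j\ges-1).$$
\msn
{\bf 1.4.~Localization.} Fix $\be\in\Q\cap(0,1]$, and let $N=s+\be$. Let $R$ be the local ring of $\C[s]$ at $s=-\be$. For a $\D_X[s]$-module $E$, put $E_R:=R\otimes_{\C[s]}E$. This is again a $\D_X[s]$-module, since $s$ is central. The functor $E\mapsto E_R$ is exact, so it commutes with kernels, images, quotients and finite intersections. If $s+\ga$ is nilpotent on the stalks of $E$, then
$$E_R=E\quad\text{for }\ga=\be,\qquad E_R=0\quad\text{for }\ga\ne\be.\leqno(1.4.1)$$

\head{\S2. The key proposition}
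Here we show that localization removes $V$ from the definition of $(M_f^{\be},G)$.
\msn
{\bf 2.1.~Proposition.} {\it We have $(V^{\be})_R=\B_R$ and $(V^{>\be})_R=(G_{-1})_R$.}
\msn
{\it Proof.} We argue on stalks. By (b) and (1.4.1), the only graded piece of $V$ which can survive localization is $\Gr_V^{\be}$. As $V$ is discrete and exhaustive, this gives
$$(V^{\be})_R=(M_f)_R,\qquad(V^{\ga})_R=(V^{>\be})_R\quad(\ga>\be).\leqno(2.1.1)$$
The polynomial in (1.1.1) is a unit of $R$, because $\be>0$. Hence $(M_f)_R$ contains every $f^{s-i}$ and is equal to $\B_R$. This proves the first equality.
\sk
Take $\ga\gg0$. By (c) we have $V^{\ga}\subset G_k$ for some $k\ges0$. Then (a) and (1.2.1) give
$$V^{\ga+k+1}=t^{k+1}V^{\ga}\subset G_{-1}=tG_0\subset V^{>1}\subset V^{>\be}.$$
The two ends have the same localization by (2.1.1), and the second equality follows.\qed
\msn
{\bf 2.2.~Corollary.} {\it The natural map $V^{\be}\to Q_R$ induces an isomorphism of $\D_X[s]$-modules $M_f^{\be}\simto Q_R$, which carries $G_jM_f^{\be}$ onto $(G_jQ)_R$ for $j\ges-1$.}
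\msn
{\it Proof.} By (1.4.1), localization changes neither $M_f^{\be}$ nor $G_jM_f^{\be}$. So the former is $(V^{\be})_R/(V^{>\be})_R=Q_R$, and the latter is the image of $(G_j)_R\cap(V^{\be})_R=(G_j)_R$.\qed

\head{\S3. Proofs of the theorems}
We now derive Theorems~1, 2 and 3 from Corollary~(2.2).
\msn
{\bf 3.1.~Proof of Theorem~1.} By Corollary~(2.2) and (1.4.1),
$$M_f^{\be}/NM_f^{\be}=(Q/NQ)_R=Q/NQ=\B/(N\B+G_{-1}).$$
Here $G_j(M_f^{\be}/NM_f^{\be})$ corresponds to the image of $G_j\subset\B$, since this image is killed by $N$ and hence unchanged by localization. The substitution $s=-\be$ identifies $\B/N\B$ with $\OO_X(*Z)f^{-\be}$, and maps $G_j=\D_X[s]f^{s-j}$ onto $\D_Xf^{-\be-j}$. This proves (1) with its filtration, and (2) follows by passing to graded pieces. The modules in (2) are regular holonomic, being coherent subquotients of the regular meromorphic connection $\OO_X(*Z)f^{-\be}$.\qed
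\msn
{\bf 3.2.~Lemma.} {\it Assume $\al=\be+j\ne1$.
\sk\noindent
{\rm(i)} The multiplicity of $-\al$ in $b_f(s)$ is the least $k\in\N$ with $N^k\Gr^G_j\Mt_f^{\be}=0$.
\sk\noindent
{\rm(ii)} We have $\D_Xf^{-\al}=\D_Xf^{-\al+1}$ if and only if}
$$G_j\Mt_f^{\be}\subset G_{j-1}\Mt_f^{\be}+N\Mt_f^{\be}.\leqno(3.2.1)$$
\msn
{\it Proof.} First consider $M_f^{\be}$ in place of $\Mt_f^{\be}$. Then (ii) is immediate from Theorem~1. The minimal polynomial of $s$ on $G_j/G_{j-1}$ is $b_f(s-j)$, and by Corollary~(2.2) the module $\Gr^G_jM_f^{\be}=(G_j/G_{j-1})_R$ is the generalized eigenspace for $s=-\be$. This gives (i), which is Malgrange's formula.
\sk
Both assertions involve only the quotient by $G_{j-1}$, and $j\ges1$ if $\be=1$. It is therefore enough to prove $\Ker N\subset G_0M_f^1$. By Corollary~(2.2) this will follow if the kernel of $s+1$ on $Q$ lies in $G_0Q$. So let $u$ be a germ of $\B$ with
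$$(s+1)u=P(s)f^{s+1},\qquad P(s)\in\D_X[s].$$
We argue as in the classical treatment of $b_f(s)/(s+1)$, compare \cite{Ma1}. Putting $s=-1$ shows that $P(-1)$ kills the constant function $1$. Thus $P(s)=(s+1)P'(s)+\sum_iP_i\dd_{x_i}$ in local coordinates, with $P'(s)\in\D_X[s]$ and $P_i\in\D_X$. As $s+1$ is injective on $\B$, we may divide by it, and find
$$u=P'(s)f^{s+1}+\textstyle\sum_iP_i\bigl((\dd_{x_i}f)f^s\bigr)\in G_0.\eqno\qedsymbol$$
\msn
{\bf 3.3.~Proof of Theorem~2.} For $\al=1$ the conclusion is clear, since $b_f(-1)=0$ forces $Z\ne\emptyset$, and then $f^{-1}\notin\OO_X$. Let $\al\ne1$, and suppose that (3.2.1) holds. Strictness says that $G_j\Mt_f^{\be}\cap N\Mt_f^{\be}=NG_j\Mt_f^{\be}$, so $N$ is surjective on $\Gr^G_j\Mt_f^{\be}$. It is also nilpotent, whence $\Gr^G_j\Mt_f^{\be}=0$. By Lemma~(3.2)(i) this contradicts $b_f(-\al)=0$.
\sk
The last assertion is a translation by the comparison theorem of Kashiwara and Malgrange (\cite{Ka2}, \cite{Ma2}, together with \cite[5.1.4]{Sa3} for $\be=1$). By that theorem, the de Rham functor takes $\Mt_f^{\be}$ to the $e^{-2\pi i\be}$-part of the perverse sheaf of vanishing cycles, and $N$ to a nonzero multiple of the logarithm of the unipotent part of the monodromy. For an isolated singularity that sheaf is the reduced Milnor cohomology placed at the singular point. Semisimplicity thus means $N=0$, and the zero map is strict.\qed
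\msn
{\bf 3.4.~Proof of Theorem~3.} Again the case $\al=1$ is clear. If $\al\ne1$ and (3.2.1) holds, we apply $N^{\mt_{\be}-1}$ to it and get $N^{\mt_{\be}-1}\Gr^G_j\Mt_f^{\be}=0$. By Lemma~(3.2)(i) the multiplicity of $-\al$ is then less than $\mt_{\be}$, contrary to the hypothesis.\qed

\head{\S4. An example}
This section exhibits a root of $b_f(s)$ at which the quotient (2) vanishes. We translate functional equations into identities between products of linear forms, as is done for monomial ideals in \cite[Section~4]{BMS}. In our case denominators occur, and they are responsible for the phenomenon.
\msn
{\bf 4.1.~Notation.} On $X=\C^3$ let
$$f=y_1+y_2+y_3,\qquad y_1=x_1^2x_2^3x_3^2,\quad y_2=x_1^3x_2^3,\quad y_3=x_3^7.$$
For $c\in\Z^3$ we have $y^c=x^{\ell(c)}$, where
$$\ell(c)=(\ell_1,\ell_2,\ell_3)(c):=(2c_1+3c_2,\ 3c_1+3c_2,\ 2c_1+7c_3).$$
With $|c|:=c_1+c_2+c_3$, these linear forms satisfy
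$$6\ell_1(c)+\ell_2(c)+3\ell_3(c)=21|c|,\qquad\ell_2(c)-\ell_1(c)=c_1.\leqno(4.1.1)$$
In particular $f$ has degree $21$ for the weights $(6,1,3)$. Define commuting vector fields $\theta=(\theta_1,\theta_2,\theta_3)$ by $x_k\dd_{x_k}=\ell_k(\theta)$. On $(\C^*)^3$ the $y_i$ are local coordinates, and $\theta_i=y_i\dd_{y_i}$. Hence $|\theta|f^s=sf^s$. We also regard the $\theta_i$ as coordinates on a second copy of $\C^3$.
\sk
Write $c=c^+-c^-$ for the decomposition of a vector into its positive and negative parts. For $c\in\Z^3$ with $|c|=1$, put $P_c:=x^{\ell(c)^-}\dd_x^{\ell(c)^+}$ and
$$n_c:=\prod_{k=1}^3\prod_{r=1}^{\ell_k(c)}\bigl(\ell_k(\theta)+r\bigr)\cdot\prod_{i=1}^3\prod_{r=0}^{-c_i-1}(\theta_i-r),\qquad d_c:=\prod_{i=1}^3\prod_{r=1}^{c_i}(\theta_i+r),$$
where empty products are $1$. Let $g_c:=n_c/d_c\in\C(\theta)$.
\msn
{\bf 4.2.~Lemma.} {\it We have $d_cP_cf^{s+1}=(s+1)\,n_cf^s$.}
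\msn
{\it Proof.} We may compute on $(\C^*)^3$. Write $n_c=n'_cn''_c$ for the two factors above. The one-variable formulas for $\dd^rx^r$ and $x^r\dd^r$ give
$$P_c=n'_c\,y^{-c},\qquad d_c\,y^{-c}=y^{c^-}\dd_y^{c^+},\qquad n''_c=y^{c^-}\dd_y^{c^-}.$$
Moreover $\dd_y^{c^+}f^{s+1}=(s+1)\dd_y^{c^-}f^s$, because $f=y_1+y_2+y_3$ and $|c^+|=|c^-|+1$. The lemma follows by combining these equalities.\qed
\msn
{\bf 4.3.~Proposition.} {\it For $\al=11/21$ we have $b_f(-\al)=0$ and $\D_Xf^{-\al}=\D_Xf^{-\al+1}$.}
\msn
{\it Proof.} Both assertions depend on the point
$$p=(-1,\tfrac13,\tfrac17),\qquad\text{for which}\quad\ell(p)=(-1,-2,-1),\quad|p|=-\al.$$
\sk
{\it The root.} In an equation $b_f(s)f^s=Pf^{s+1}$ near $0$, we may replace $P$ by its part of weighted degree $-21$. This is a finite sum of terms $h(\theta,s)x^{e^-}\dd_x^{e^+}$ with $h$ a polynomial and $6e_1+e_2+3e_3=21$. The lattice $\ell(\Z^3)$ has index $21$, so by (4.1.1) it consists of all vectors of weighted degree divisible by $21$. Hence $e=\ell(c)$ with $|c|=1$, and $P=\sum_ch_c(\theta,s)P_c$. No nonzero polynomial in $\theta$ kills $f^s$, as one sees by taking $s\in\N$ and expanding in the monomials $y^a$. Clearing denominators and using Lemma~(4.2), we therefore obtain
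$$b_f(|\theta|)\in\textstyle\sum_c\C[\theta]\,g_c\quad\text{in }\C(\theta).\leqno(4.3.1)$$

Let $L$ be the line $\ell_2(\theta)=-2$, $\ell_3(\theta)=-1$. It passes through $p$ with direction $(7,-7,-2)$, so no $d_c$ vanishes identically on it. If $\ell_2(c)>0$ (hence $\ell_2(c)\ges3$) or $\ell_3(c)>0$, then $g_c|_L=0$. Otherwise (4.1.1) gives $\ell_1(c)>0$ and $c_1<0$, so that $n_c(p)=0$ and $d_c(p)\ne0$. Thus every $g_c|_L$ vanishes at $p$, and (4.3.1) yields $b_f(-\al)=0$.
\sk
{\it The equality.} Let $A$ be the coordinate ring of the plane $H=\{|\theta|=-\al\}$, and let $I$ be the $A$-module generated by the rational functions $g_c|_H$. We claim that $1\in I$. If not, the ideal $I\cap A$ has a zero $q\in H$, and every $n_c$ vanishes at $q$. Put $a_k:=-\ell_k(q)$. Then
$$6a_1+a_2+3a_3=11,\quad q_1=a_1-a_2,\quad q_2=-q_1-\tfrac{a_2}{3},\quad q_3=\tfrac{7a_2-11}{21}.$$
We use the following five vectors.
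$$\begin{array}{c|ccccc}
c&(0,0,1)&(0,1,0)&(-4,4,1)&(21,-14,-6)&(1,-1,1)\\ \hline
\ell(c)&(0,0,7)&(3,3,0)&(4,0,-1)&(0,21,0)&(-1,0,9)
\end{array}$$
The first gives $a_3\in\Z_{>0}$. If $a_1\notin\Z_{>0}$, the second gives $a_2\in\Z_{>0}$ and the third gives $q_1\in\N$, which is impossible as $a_1=a_2+q_1$. So $a_1\in\Z_{>0}$. Then $a_2$ is an integer prime to $3$, and $q_2,q_3\notin\Z$. The fourth vector now gives $a_2>0$. Hence $(a_1,a_2,a_3)=(1,2,1)$, that is, $q=p$.
\sk
Up to units of the local ring $A_p$, the functions $g_c$ for the last two vectors are
$$\frac{\ell_2(\theta)+2}{\theta_1+1}\qquad\text{and}\qquad\frac{\ell_3(\theta)+1}{\theta_1+1}.$$
By (4.1.1) we have on $H$
$$7\bigl(\ell_2(\theta)+2\bigr)+3\bigl(\ell_3(\theta)+1\bigr)=6(\theta_1+1).$$
So $1\in I_p$, and $p$ is not a zero of $I\cap A$ either. This proves the claim.
\sk
Write $1=\sum_ch_cg_c$ on $H$, a finite sum with $h_c\in\C[\theta]$, and let $d$ be the product of the $d_c$ that occur. Since $(|\theta|+\al)f^{-\al}=0$, Lemma~(4.2) at $s=-\al$ gives
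$$d\cdot\bigl(\textstyle\sum_ch_cP_cf^{-\al+1}-(1-\al)f^{-\al}\bigr)=0.\leqno(4.3.2)$$
Each factor $\theta_i+r$ of $d$ is injective on $\C[x,1/f]f^{-\al}$. Indeed, a nonzero element is $wf^{\lambda}$ with $\lambda\in-\al+\Z$ and $w$ a polynomial not divisible by $f$, and
$$(\theta_i+r)(wf^{\lambda})=\bigl(\lambda y_iw+f\cdot(\theta_i+r)w\bigr)f^{\lambda-1}\ne0,$$
because $\lambda\ne0$ and $f$ is prime to $y_i$. We may therefore cancel $d$ in (4.3.2), and conclude that $f^{-\al}\in\D_Xf^{-\al+1}$.\qed
\msn
{\bf 4.4.~Remark.} By Lemma~(3.2), Proposition~(4.3) says that $0\ne G_0M_f^{\be}\subset NM_f^{\be}$ for $\be=11/21$. This is the configuration that Saito found for an isolated singularity in \cite[Example~4.2]{Sa1}, and our polynomial was modelled on his.

\begin{thebibliography}{CDM}
\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, A proof of Jantzen conjectures, in I.\,M.~Gelfand Seminar, Adv. Soviet Math. 16, Part 1, Amer. Math. Soc., 1993, 1--50.
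\bibitem[BMS]{BMS} N.~Budur, M.~Musta\c{t}\u{a} and M.~Saito, Bernstein-Sato polynomials of arbitrary varieties, Compos. Math. 142 (2006), 779--797.
\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, An introduction to $V$-filtrations, arXiv:2402.07816.
\bibitem[DLY]{DLY} D.~Davis, A.\,C.~L\H{o}rincz and R.~Yang, Archimedean zeta functions, singularities, and Hodge theory, arXiv:2412.07849.
\bibitem[DY]{DY} D.~Davis and R.~Yang, On the Hodge and $V$-filtrations of mixed Hodge modules, arXiv:2503.16619.
\bibitem[Ka1]{Ka1} M.~Kashiwara, $B$-functions and holonomic systems, Invent. Math. 38 (1976), 33--53.
\bibitem[Ka2]{Ka2} M.~Kashiwara, Vanishing cycle sheaves and holonomic systems of differential equations, Lecture Notes in Math. 1016, Springer, 1983, 134--142.
\bibitem[LY]{LY} A.\,C.~L\H{o}rincz and R.~Yang, Filtrations on $\D$-modules and multiplicities of roots of Bernstein-Sato polynomials, arXiv:2609.05215.
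\bibitem[Ma1]{Ma1} B.~Malgrange, Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, Lecture Notes in Math. 459, Springer, 1975, 98--119.
\bibitem[Ma2]{Ma2} B.~Malgrange, Polyn\^omes de Bernstein-Sato et cohomologie \'evanescente, Ast\'erisque 101--102 (1983), 243--267.
\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent, Forum Math. Sigma 8 (2020), e19.
\bibitem[Sa1]{Sa1} M.~Saito, $D$-modules generated by rational powers of holomorphic functions, Publ. RIMS 57 (2021), 867--891; arXiv:1507.01877.
\bibitem[Sa2]{Sa2} M.~Saito, Length of $\D_Xf^{-\al}$ in the isolated singularity case, arXiv:2208.08977.
\bibitem[Sa3]{Sa3} M.~Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988), 849--995.
\bibitem[Wu]{Wu} L.~Wu, On the comparison of nearby cycles via $b$-functions, arXiv:2001.06521.
\end{thebibliography}
\end{document}
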